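\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\val}{\mathrm{val}}

\title{A tight inapproximability bound for block sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{block sorting} problem, which arises in optical character recognition and in the study of genome rearrangements, asks for the least number of moves needed to sort a permutation when each move displaces a maximal run of consecutive values. Algorithms with approximation ratio $2$ have been known for more than twenty years, and whether that ratio can be improved has remained open. We show that it cannot, assuming the Unique Games Conjecture and $\mathrm{P}\neq\mathrm{NP}$. Under Labarre's encoding of a permutation $\pi$ as an even permutation $\overline{\pi}$, a sorting sequence becomes a factorisation of $\overline{\pi}$ into $3$-cycles. We build permutations for which almost all the factors are prescribed, so that the difficulty lies in ordering them. We then prove that it is hard to tell whether the lower bound given by the factorisation is nearly exact or is off by a factor of nearly $2$. The reduction is deterministic.
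\end{abstract}

\section{Introduction}

Any set of moves that suffices to sort all permutations defines a distance, namely the least number of moves that a given permutation requires. When this number is NP-hard to compute, one would like to know the best ratio within which it can be approximated in polynomial time. We study this question for \emph{block moves}. A block is a maximal run of consecutive increasing values, and a block move takes one block and puts it next to the block that precedes or follows it in value. The resulting problem, \emph{block sorting}, is also known as sorting by strip moves. It has been studied in two fields.

In genome rearrangements (see~\cite{fertin} for a survey), block moves are a special case of \emph{transpositions}, which may displace any segment. Bafna and Pevzner~\cite{bafna} obtained a lower bound on the transposition distance from the \emph{cycle graph} of a permutation, together with a $3/2$-approximation, and Elias and Hartman~\cite{elias} lowered the ratio to $11/8$. Bulteau, Fertin and Rusu~\cite{bulteau} proved that the problem is NP-hard. Silva, Kowada and Walter~\cite{silva} showed that the bound of Bafna and Pevzner cannot by itself support a ratio below $11/8$.

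In optical character recognition, the number of block moves measures the work needed to restore the reading order of the zones of a scanned page~\cite{gobi}. Bein, Larmore, Latifi and Sudborough~\cite{bein-hard} proved that block sorting is NP-hard. Mahajan, Rama, Raman and Vijayakumar~\cite{mahajan-approx} gave a $2$-approximation, and Bein, Larmore, Morales and Sudborough~\cite{bein-approx} gave a faster one. Narayanaswamy and Roy~\cite{roy} later proved that the problem is APX-hard. As far as we know, no ratio below $2$ has been achieved, and no hardness factor anywhere near $2$ has been proved.

Labarre~\cite{labarre} encoded the cycle graph of $\pi$ as an even permutation $\overline{\pi}$, and showed that sorting sequences for $\pi$ yield factorisations of $\overline{\pi}$. He used this to bound distances from below. In the instances that we build in this paper, $\overline{\pi}$ consists almost entirely of disjoint $3$-cycles, each of which can be cancelled by one block move once certain others have been cancelled. Permutations whose $3$-cycles must be ordered also underlie the reduction in~\cite{bulteau}. For block moves, we show that the precedence constraints can express the ordering problems of Guruswami, H\aa stad, Manokaran, Raghavendra and Charikar~\cite{ghmrc}, and that all other ways of saving moves can be made negligible. It follows that approximating block sorting within $2-\varepsilon$ is Unique Games-hard for every $\varepsilon>0$ (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}). We end by showing that the exact version of our gap problem is easy.

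\section{Notation and definitions}

\subsection{Permutations and their cycle graphs}

We write $\pi=\langle\pi_1\ \pi_2\ \cdots\ \pi_n\rangle$ for a permutation in $S_n$, and compose from right to left. Its elements carry two linear orders, one by \emph{position} and one by \emph{value}. In a linear order $\prec$, two pairs $(u,v)$ and $(u',v')$ \emph{cross} if $u\prec u'\prec v\prec v'$ or $u'\prec u\prec v'\prec v$.

\begin{definition}\cite{labarre}
For $\pi$ in $S_n$, let $\overline{\pi}=(0,1,\ldots,n)\circ(0,\pi_n,\pi_{n-1},\ldots,\pi_1)$.
\end{definition}

In other words, if $p$ is the element just before $u$ in the cyclic word $0\ \pi_1\cdots\pi_n$, then
\begin{equation}\label{eq:bar}
\overline{\pi}(u)=p+1\pmod{n+1}.
\end{equation}
For instance, $\pi=\langle 7\ 3\ 4\ 5\ 8\ 9\ 1\ 2\ 6\rangle$ gives $\overline{\pi}=(0,7,1)(3,8,6)$, where fixed points are omitted. We let $\lambda(\pi)$ be the sum of $\lfloor \ell/2\rfloor$ over the lengths $\ell$ of the cycles of $\overline{\pi}$. This is the least number of $3$-cycles whose product is $\overline{\pi}$.

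\subsection{Block moves}

\begin{definition}
A \emph{run} of $\pi$ is a nonempty segment of the form $u\ \ u+1\ \cdots\ v$, and a \emph{block} is a maximal run. A \emph{block move} removes a block $u\cdots v$ and reinserts it just after $u-1$ or just before $v+1$. The \emph{block sorting distance} $bs(\pi)$ is the least number of block moves that sort $\pi$.
\end{definition}

The permutation above is sorted by moving $3\ 4\ 5$ and then $7\ 8\ 9$. We write $\pi-B$ for the permutation obtained by deleting a run $B$ and renumbering the remaining elements, and give the empty permutation distance $0$. The following fact is standard.

\begin{lemma}\label{lem:delete}
For any run $B$ of $\pi$, we have $bs(\pi)\leq bs(\pi-B)+1$.
\end{lemma}
\begin{proof}
Block moves never split a block, so $bs(\pi)$ depends only on the permutation obtained by shrinking each block to a single element. If $B$ is a proper part of a block, then deleting $B$ does not change that permutation, and $bs(\pi)=bs(\pi-B)$. If $B$ is all of $\pi$, then $bs(\pi)=0$. Otherwise, one block move makes $B$ a proper part of a block and leaves $\pi-B$ unchanged.
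\end{proof}

\subsection{Ordering problems}

We call a problem \emph{Unique Games-hard} if the gap problem of Khot's Unique Games Conjecture~\cite{khot}, with suitable constant parameters, reduces to it in polynomial time. Under the conjecture, such a problem is NP-hard.

\begin{definition}
Fix $k\geq 2$ and a \emph{payoff} $P:S_k\to[0,1]$. An \emph{ordering instance} $\Phi$ is a nonempty multiset of \emph{constraints}, each of which is a $k$-tuple of distinct variables. A linear order on the variables induces an element of $S_k$ on every constraint, and its \emph{value} is the average payoff of these elements. The largest value of a linear order is denoted by $\val(\Phi)$.
\end{definition}

\begin{theorem}\label{thm:ghmrc}\cite{ghmrc}
Let $P:S_k\to[0,1]$ have maximum $P_{\max}$ and average $P_{\mathrm{avg}}$. For every $\eta>0$, it is Unique Games-hard to distinguish instances with $\val(\Phi)\geq P_{\max}-\eta$ from instances with $\val(\Phi)\leq P_{\mathrm{avg}}+\eta$.
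\end{theorem}

The constraints in~\cite{ghmrc} are weighted. Rounding the weights to polynomially bounded multiplicities changes all values by an arbitrarily small constant, which gives the form above.

From now on, the payoff of an element of $S_k$ is the length of its longest increasing subsequence, divided by $k$. Its maximum is $1$, and we denote its average by $\mu_k$. A random element of $S_k$ has an increasing subsequence of length $\ell$ with probability at most $\binom{k}{\ell}/\ell!\leq(e^2k/\ell^2)^\ell$. Taking $\ell=\lceil 3\sqrt{k}\rceil$ shows that $\mu_k\to0$ as $k\to\infty$.

\section{Two lower bounding techniques}

Labarre~\cite{labarre} proved that $\overline{\pi\circ\sigma}=\overline{\pi}\circ(\pi\circ\overline{\sigma}\circ\pi^{-1})$, and that $\overline{\sigma}$ is a $3$-cycle whenever $\sigma$ is a transposition. Each block move therefore multiplies $\overline{\pi}$ by a $3$-cycle. A sorting sequence of length $T$ yields a factorisation of $\overline{\pi}$ into $T$ such cycles, which gives the first bound.

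\begin{theorem}\label{thm:cycle}\cite{bafna,labarre}
For all $\pi$ in $S_n$, we have $bs(\pi)\geq\lambda(\pi)$.
\end{theorem}

This bound ignores the order in which factors can be applied. The second technique keeps track of that order. It is one direction of the characterisation of block sorting by compatible edge sets, due to Mahajan, Rama and Vijayakumar~\cite{mahajan-char}. We prove it in the form that we need.

\begin{definition}
Given a sequence of $T$ block moves that sorts $\pi$, let $t(u)$ be the index of the first move whose block contains $u$, or $T+1$ if there is no such move. A \emph{link} is a pair $(u,v)$ with $u<v$ and $t(u)=t(v)$, such that no $w$ with $u<w<v$ has $t(w)=t(u)$.
\end{definition}

Each element is the first member of at most one link, and the second member of at most one.

\begin{lemma}\label{lem:links}
For any sequence of $T$ block moves that sorts $\pi\in S_n$:
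\begin{enumerate}
\item there are at least $n-1-T$ links;
\item if $(u,v)$ is a link, then $u$ precedes $v$ in $\pi$, and $t(w)<t(u)$ for every $w$ that lies strictly between $u$ and $v$ in position or in value;
\item no two links cross, either in position or in value.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim holds because $t$ takes at most $T+1$ values.

For the second, let $s=t(u)$ and consider the permutation reached after $s-1$ moves. There, $u$ and $v$ lie in one block $B$, which is the block about to be moved, or the whole permutation if $s=T+1$. The elements $w$ with $t(w)\geq s$ have not been moved yet, so they still appear in the same relative order as in $\pi$. In particular, $u$ precedes $v$ in $\pi$. If such a $w$ lay strictly between $u$ and $v$ in position or in value, it would belong to $B$ and satisfy $u<w<v$. We would then have $t(w)=s$, contrary to the definition of a link.

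Finally, if $u\prec u'\prec v\prec v'$ for two links, then the second claim gives $t(u')<t(u)=t(v)<t(u')$, which is impossible.
\end{proof}

\section{Recovering previous results}

Before turning to hardness, we derive from Lemma~\ref{lem:links} the known upper bound that our result will match.

\begin{theorem}\label{thm:two}\cite{mahajan-approx,bein-approx}
Any permutation $\pi$ can be sorted in polynomial time with at most $2\,bs(\pi)$ block moves.
\end{theorem}
\begin{proof}
Among the pairs $(u,u+1)$ such that $u$ precedes $u+1$ in $\pi$, compute a largest set $U$ in which no two pairs cross in position, by dynamic programming over segments. The set $U$ splits $\{1,\ldots,n\}$ into $n-|U|$ intervals of values. An interval whose span in $\pi$ is shortest is a run, because any other interval with an element inside that span would lie entirely inside it. We delete this run and repeat. The last interval needs no move, so Lemma~\ref{lem:delete} yields a sorting sequence of length at most $n-1-|U|$.

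Now take an optimal sequence, of length $T$. To each link $(u,v)$ with $v>u+1$, assign the largest $s=t(w)$ with $u<w<v$, so that $1\leq s<t(u)$. All of $t^{-1}(s)$ lies between $u$ and $v$ in value, since otherwise one of its links would enclose $u$ or $v$. If two links received the same $s$, their intervals of values would overlap, and one of them would strictly enclose an end $w$ of the other. This gives both $t(w)\leq s$ and $t(w)>s$. Hence at most $T$ links have $v>u+1$. By Lemma~\ref{lem:links}, the remaining links show that $|U|\geq n-1-2T$.
\end{proof}

\section{New results on the block sorting distance}

We proceed in three steps. We first build permutations whose factors are prescribed and are subject to precedence constraints. We then construct a tool for suppressing the savings that the construction did not intend. Finally, we encode an ordering instance in the constraints.

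\subsection{Permutations with prescribed factors}

\begin{definition}
A \emph{timetable} is a finite set of \emph{items}, partitioned into ordered lists called \emph{rows}, and partitioned a second time into ordered lists called \emph{columns}. A set $F$ of items is \emph{feasible} if its items can be given positive integer times that strictly increase along every row and every column. We denote the largest size of a feasible set by $\alpha$.
\end{definition}

\begin{definition}\label{def:perm}
Give each item $e$ of a timetable three symbols $x_e$, $y_e$, $z_e$. The word of a row $(e_1,\ldots,e_\ell)$ is
$$x_{e_\ell}\cdots x_{e_2}x_{e_1}\ \ y_{e_1}z_{e_1}\ y_{e_2}z_{e_2}\cdots y_{e_\ell}z_{e_\ell},$$
and the word of a column $(e_1,\ldots,e_\ell)$ is
$$x_{e_\ell}y_{e_\ell}\cdots x_{e_2}y_{e_2}\ x_{e_1}y_{e_1}\ \ z_{e_1}z_{e_2}\cdots z_{e_\ell}.$$
Fix an order on the rows and an order on the columns. The \emph{permutation of the timetable} is the concatenation of the row words, with each symbol replaced by its rank in the concatenation of the column words.
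\end{definition}

The rows thus determine the positions, and the columns determine the values. For example, the rows $(a,b),(c)$ and the columns $(a,c),(b)$ give the words
$$x_bx_ay_az_ay_bz_b\ x_cy_cz_c\qquad\mbox{and}\qquad x_cy_cx_ay_az_az_c\ x_by_bz_b,$$
and hence our running example $\langle 7\ 3\ 4\ 5\ 8\ 9\ 1\ 2\ 6\rangle$. In the next three lemmas, $\pi\in S_{3m}$ is the permutation of a timetable with $m$ items.

\begin{lemma}\label{lem:factors}
If an item $e$ is immediately followed by $e'$ in its row and by $e''$ in its column, then $\gamma_e=(x_e,y_{e'},z_{e''})$ is a cycle of $\overline{\pi}$. Consequently, if the rows and columns number $r$ in total, then $|\lambda(\pi)-m|\leq r$.
\end{lemma}
\begin{proof}
The symbols just before $x_e$, $y_{e'}$ and $z_{e''}$ in position are $x_{e'}$, $z_e$ and $y_{e''}$, respectively. The symbols just after these in value are $y_{e'}$, $z_{e''}$ and $x_e$. The first claim follows from~\eqref{eq:bar}. We obtain $g\geq m-r$ distinct $3$-cycles in this way, so
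$$m-r\leq g\leq\lambda(\pi)\leq g+\frac{3m+1-3g}{2}\leq m+r.\qedhere$$
\end{proof}

If such an item $e$ comes first in both its row and its column, then $x_ey_ez_e$ is a block, and moving it between $y_{e''}$ and $z_{e''}$ cancels $\gamma_e$. In our example, $\gamma_a=(3,8,6)$. A feasible set therefore provides an order in which factors can be cancelled at one move each.

\begin{lemma}\label{lem:upper}
We have $bs(\pi)\leq 3m-2\alpha$.
\end{lemma}
\begin{proof}
Deleting the three symbols of an item gives the permutation of the timetable without that item. Let $F$ be a feasible set of size $\alpha$. We first delete the $3(m-\alpha)$ symbols of the other items, one at a time. We then delete the items of $F$ in order of time. When its turn comes, an item $e$ is first in what remains of its row and of its column, so $x_ey_ez_e$ is a run. We have deleted $3(m-\alpha)+\alpha$ runs in all, and Lemma~\ref{lem:delete} concludes the proof.
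\end{proof}

For the converse, we call a link \emph{stray} if its two symbols belong to different items.

\begin{lemma}\label{lem:lower}
If a sequence of $T$ block moves sorts $\pi$ and has $\kappa$ stray links, then $T\geq 2m-\alpha-\kappa-1$.
\end{lemma}
\begin{proof}
An item contains at most two links. Let $F$ be the set of items that contain two. For $e$ in $F$, these links are $(x_e,y_e)$ and $(y_e,z_e)$, and the three symbols of $e$ have a common time $t(e)$.

Let $e$ and $f$ be in $F$. If $e$ comes before $f$ in a row, then $x_e$ lies between $x_f$ and $y_f$ in position. If $e$ comes before $f$ in a column, then $z_e$ lies between $y_f$ and $z_f$ in value. In both cases, Lemma~\ref{lem:links} gives $t(e)<t(f)$, so $F$ is feasible. There are therefore at most $m+\alpha+\kappa$ links, while Lemma~\ref{lem:links} provides at least $3m-1-T$.
\end{proof}

\subsection{Suppressing stray links}

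Links are non-crossing in two different orders, and there are only exponentially many non-crossing patterns. We will use this to find permutations that share no large pattern. The \emph{size} of a partial map is the size of its domain.

\begin{definition}
A partial injection $\phi$ from $\{1,\ldots,b\}$ to itself is \emph{laminar} if it can be obtained from a balanced word of brackets as follows. Label the opening brackets with the domain of $\phi$, in increasing or decreasing order. Label the closing brackets with the image of $\phi$, in increasing or decreasing order. Then map the label of each opening bracket to the label of its partner.
\end{definition}

A laminar map is determined by its domain, its image, a word of at most $2b$ brackets and two directions. There are thus at most $2^b\cdot2^b\cdot4^b\cdot4\leq64^b$ of them.

\begin{lemma}\label{lem:laminar}
Let $u_1,\ldots,u_b$ and $w_1,\ldots,w_b$ be two sequences of elements of $\pi$, not necessarily disjoint, each of which is strictly monotone in position. For any set of links of the form $(u_i,w_j)$, the corresponding partial map $i\mapsto j$ is laminar. The same holds if both sequences are strictly monotone in value.
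\end{lemma}
\begin{proof}
Read the elements in the relevant order. At each element, write a closing bracket if one of the chosen links ends there, and then an opening bracket if one starts there. By Lemma~\ref{lem:links}, each link opens before it closes and no two links cross. The links are therefore exactly the pairs of partner brackets, and monotonicity gives the required labellings.
\end{proof}

The next lemma is a greedy construction in the manner of the Gilbert--Varshamov bound.

\begin{lemma}\label{lem:code}
Fix $\delta$ with $0<\delta<1$. Given $q$, one can compute, in time polynomial in $q$, an integer $b$ and permutations $\rho_1,\ldots,\rho_q$ in $S_b$ with the following property. If $\phi$ and $\rho_j\circ\phi\circ\rho_i^{-1}$ are both laminar, and if either $i\neq j$ or $\phi$ has no fixed point, then $\phi$ has size at most $\delta b$.
\end{lemma}
\begin{proof}
Let $b\geq4$ be the least integer with $b^{\delta/4}\geq 12288$ and $b^{\delta b/4}\geq2q$. We choose the permutations one at a time, and count the candidates $\rho$ that would violate the property. Fix two laminar maps $\phi$ and $\psi$ of size $s>\delta b$. There are two kinds of violation.
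\begin{enumerate}
\item For an earlier $\rho_i$, either of the equations $\psi=\rho\circ\phi\circ\rho_i^{-1}$ and $\psi=\rho_i\circ\phi\circ\rho^{-1}$ determines $\rho$ on $s$ points. Each has at most $b^{b-s}$ solutions.
\item Suppose that $\phi$ has no fixed point. Its arcs $a\mapsto\phi(a)$ split $\{1,\ldots,b\}$ into paths, possibly trivial, and at most $s/2$ cycles. This makes at most $b-s/2$ components. The equation $\psi=\rho\circ\phi\circ\rho^{-1}$ determines $\rho$ on a component from its value at one point, so it has at most $b^{b-s/2}$ solutions.
\end{enumerate}
The number of excluded candidates is therefore at most
$$2q\cdot64^{2b}\cdot b^{b-\delta b/2}\leq 4096^b\cdot b^{b-\delta b/4}\leq(b/3)^b<b!,$$
so a valid choice always remains.

By minimality, either $b$ is bounded in terms of $\delta$, or $b>4$ and $(b-1)^{\delta(b-1)/4}<2q$. In the latter case, $b^b\leq(b-1)^{2(b-1)}<(2q)^{8/\delta}$. Exhaustive search over $S_b$ and over all laminar maps thus takes time polynomial in $q$.
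\end{proof}

\subsection{A tight bound on the approximation ratio}

Fix $k\geq2$, and set $K=k^3$ and $\delta=1/(27k^2)$. Given an ordering instance $\Phi$, we build a timetable as follows.
\begin{enumerate}
\item There is one \emph{bundle} for every constraint $(v_1,\ldots,v_k)$, counted with multiplicity, and every vector of \emph{levels} $(\ell_1,\ldots,\ell_k)$ in $\{1,\ldots,K\}^k$. Let $p$ be the number of bundles. We apply Lemma~\ref{lem:code} with $q=pk$ to obtain $b$ and $\rho_1,\ldots,\rho_q$.
\item Each bundle consists of $b$ rows of $k$ items, and these rows are consecutive in the order of the rows. The $j$th item of each of them has variable $v_j$ and level $\ell_j$. These $b$ items form a \emph{class}. We number the classes from $1$ to $q$, and write $e(A,i)$ for the item of class $A$ in the $i$th row of its bundle.
\item Each variable that occurs in $\Phi$ has one column, which contains all the items with that variable. They are sorted by level, then by class, and within a class $A$ by increasing $\rho_A(i)$.
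\end{enumerate}
The timetable has $m=pkb$ items and is computed in polynomial time. Let $\pi$ be its permutation. Every row and every column has at least $k$ items, so Lemma~\ref{lem:factors} gives
\begin{equation}\label{eq:lambda}
|\lambda(\pi)-m|\leq 2m/k.
\end{equation}

\begin{lemma}\label{lem:stray}
Every sequence of block moves that sorts $\pi$ has at most $m/k$ stray links.
\end{lemma}
\begin{proof}
Fix two classes $A$ and $B$, possibly equal, and two letters from $\{x,y,z\}$, say $\xi$ and $\zeta$. Set $\phi(i)=j$ whenever $(\xi_{e(A,i)},\zeta_{e(B,j)})$ is a stray link. If $A=B$, then $\phi$ has no fixed point.

The symbols $\xi_{e(A,i)}$ are increasing in position as functions of $i$. By Definition~\ref{def:perm}, they are monotone in value as functions of $\rho_A(i)$. The same holds for $\zeta$ and $B$. Lemma~\ref{lem:laminar} then shows that both $\phi$ and $\rho_B\circ\phi\circ\rho_A^{-1}$ are laminar, and Lemma~\ref{lem:code} shows that $\phi$ has size at most $\delta b$.

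Each bundle occupies a segment of $\pi$, and links do not cross in position. The pairs of distinct bundles that are joined by a link thus form an outerplanar graph on $p$ vertices, which has fewer than $2p$ edges. Links go from left to right. Counting also the links inside a bundle, at most $3p$ ordered pairs of bundles carry a link. Each of them accounts for $9k^2$ choices of $(A,B,\xi,\zeta)$, so there are at most $27pk^2\delta b=m/k$ stray links.
\end{proof}

We now relate feasible sets to orderings. A feasible set may use a variable at many different times, and the purpose of the levels is to ensure that this is no better than picking one of those times at random.

\begin{lemma}\label{lem:value}
We have $\val(\Phi)\,m\leq\alpha\leq(\val(\Phi)+1/k)\,m$.
\end{lemma}
\begin{proof}
Take an optimal order on the variables. In each row, keep the items of a longest subsequence whose variables increase. All constraints have the same number of rows, so we keep $\val(\Phi)\,m$ items. Ordering them by variable, and then by rank in their column, shows that they form a feasible set.

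Conversely, let $F$ be feasible with times $t$. The \emph{cell} of an item is the pair $(v,\ell)$ formed by its variable and its level. Let $h(v,\ell)$ be the largest time of an item of $F$ with variable $v$ and level at most $\ell$, or $0$ if there is none. Since columns are sorted by level, an item $e\in F$ in cell $(v,\ell)$ satisfies
\begin{equation}\label{eq:cell}
t(e)\leq h(v,\ell),\qquad\mbox{and}\qquad t(e)>h(v,\ell-1)\mbox{ if }\ell>1.
\end{equation}
Order the cells by $h$, breaking ties by level and then by variable, and call this order $\prec$. The cells of any one variable appear in order of level.

Say that two cells $(v,\ell)\prec(v',\ell')$ with $v\neq v'$ are \emph{close} if $(v',\ell')$ is the first cell of $v'$ after $(v,\ell)$. If they are not close, then $\ell'>1$ and $(v,\ell)\prec(v',\ell'-1)$. By~\eqref{eq:cell}, any items $e$ and $e'$ of $F$ in these two cells then satisfy
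$$t(e)\leq h(v,\ell)\leq h(v',\ell'-1)<t(e').$$

For two given variables, at most $2K$ of the $K^2$ pairs of levels give close cells. Every constraint appears equally often with every vector of levels, so the proportion of rows that contain two close cells is at most $\binom{k}{2}\cdot 2/K\leq1/k$. These rows contain at most $m/k$ items.

In any other row, the items of $F$ have increasing times, and therefore $\prec$-increasing cells. Let $L$ be the sum, over all rows, of the length of a longest $\prec$-increasing subsequence of the cells of the row. We have shown that $|F|\leq L+m/k$.

Finally, choose a level $\ell_v$ for every variable $v$, independently and uniformly at random, and order the variables as the cells $(v,\ell_v)$ are ordered by $\prec$. The variables of a constraint are distinct, so they receive a uniformly random vector of levels. The expected value of this order is therefore exactly $L/m$, and $L\leq\val(\Phi)\,m$.
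\end{proof}

Our main result follows by combining these estimates.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$, it is Unique Games-hard to distinguish permutations $\pi$ with $bs(\pi)\leq(1+\varepsilon)\lambda(\pi)$ from permutations $\pi$ with $bs(\pi)\geq(2-\varepsilon)\lambda(\pi)$.
\end{theorem}
\begin{proof}
Since $m\geq k$, Lemmas~\ref{lem:upper}, \ref{lem:lower}, \ref{lem:stray} and~\ref{lem:value} give
$$\left(2-\val(\Phi)-\frac3k\right)m\leq bs(\pi)\leq\bigl(3-2\,\val(\Phi)\bigr)m.$$
Take $k\geq3$, and apply Theorem~\ref{thm:ghmrc} with $\eta=1/k$. Using~\eqref{eq:lambda}, we find that:
\begin{enumerate}
\item if $\val(\Phi)\geq1-1/k$, then $\displaystyle\frac{bs(\pi)}{\lambda(\pi)}\leq\frac{1+2/k}{1-2/k}$;
\item if $\val(\Phi)\leq\mu_k+1/k$, then $\displaystyle\frac{bs(\pi)}{\lambda(\pi)}\geq\frac{2-\mu_k-4/k}{1+2/k}$.
\end{enumerate}
These bounds tend to $1$ and $2$, respectively, so it suffices to take $k$ large enough in terms of $\varepsilon$.
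\end{proof}

Since $\lambda(\pi)$ can be computed in linear time, Theorems~\ref{thm:two} and~\ref{thm:main} determine the approximability of the problem.

\begin{corollary}\label{cor:main}
If the Unique Games Conjecture holds and $\mathrm{P}\neq\mathrm{NP}$, then the best constant ratio within which $bs(\pi)$ can be approximated in polynomial time is exactly $2$.
\end{corollary}

\section{Further observations on $\overline{\pi}$}

The proof of Lemma~\ref{lem:links} uses only the fact that each move displaces a run. Theorem~\ref{thm:main} therefore remains true if any run may be moved to any position.

By Lemma~\ref{lem:factors}, the theorem also holds for permutations in which all but an arbitrarily small fraction of the points of $\overline{\pi}$ lie in $3$-cycles. When all the nontrivial cycles are $3$-cycles, the exact version of the question is easy. This contrasts with transpositions, for which it is NP-hard~\cite{bulteau}.

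\begin{proposition}
If every cycle of $\overline{\pi}$ has length $1$ or $3$, then one can decide in polynomial time whether $bs(\pi)=\lambda(\pi)$.
\end{proposition}
\begin{proof}
By~\eqref{eq:bar}, a block move permutes the values of $\overline{\pi}$ at three points: the first element of the block, the element that follows the block, and the element before which it is inserted. Since $\overline{\pi}$ moves $3\lambda(\pi)$ points, a sequence of $\lambda(\pi)$ moves sorts $\pi$ if and only if each move cancels one of its cycles. The permutation reached at any stage is determined by the set of cycles cancelled so far.

Suppose that $\gamma$ can be cancelled by moving a block $B$ once a set $S'$ has been cancelled. Consider any stage at which a set $S\supseteq S'$ with $\gamma\notin S$ has been cancelled. The elements of $B$ after the first are still fixed points, and the three points of $\gamma$ still have the same predecessors. Hence the same move cancels $\gamma$.

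We can therefore cancel cycles greedily. If a complete order exists, then the first cycle in that order that we have not yet cancelled is always available.
\end{proof}

\section{Conclusions}

We built permutations $\pi$ for which the factors of $\overline{\pi}$ are known in advance but are hard to order. This showed that the known $2$-approximations for block sorting are optimal. It also showed that no lower bound computable in polynomial time can have a better worst-case ratio to $bs(\pi)$. Both statements are conditional on the Unique Games Conjecture, which enters only through Theorem~\ref{thm:ghmrc}, and on $\mathrm{P}\neq\mathrm{NP}$.

Two questions remain. First, can the factor $2$ be obtained without the conjecture? By Lemmas~\ref{lem:stray} and~\ref{lem:value}, it would be enough to prove that the gap in Theorem~\ref{thm:ghmrc} is NP-hard for the payoff we used. Second, can prescribed factors give tight bounds for other rearrangement distances? For unrestricted transpositions, a factor can be applied long before its segment has become a run, so a different source of precedence constraints would be needed.

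\end{document}
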